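\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Large Deviations for Primes in Short Intervals}
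\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cram\'er's model predicts that the number of primes in an interval of length $\la\log x$ is Poisson with mean $\la$. We prove unconditionally that this prediction fails, even on the logarithmic scale, once $\la\ge\exp((2+\eps)\sqrt{\log_2x\log_3x})$. Under a uniform Hardy--Littlewood conjecture, the constant $2$ is best possible. Under the same conjecture we find the law that replaces Poisson's when $\la$ is a power of $\log x$. It is a large deviation principle whose rate function is given by the extremal interval sieve and vanishes on a whole interval. In particular, we identify the exact exponent in the tail of the prime gaps, correcting the Poisson Tail Conjecture. The proofs use the sub-Gaussian constant of the random sieve, whose logarithm we determine asymptotically.
\end{abstract}
\maketitle

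\section{Introduction}

An interval of length $y=\la\log x$ near $x$ contains $\la$ primes on average. In Cram\'er's model \cite{cramer} it contains exactly $k$ of them with probability close to
\[
P_\la(k)\coloneqq e^{-\la}\frac{\la^k}{k!}.
\]
For fixed $\la$ and $k$, Gallagher \cite{gallagher} derived this law from the Hardy--Littlewood conjectures. These predict that the number of $n\le x$ for which every element of $n+\cH$ is prime is asymptotic to
\[
\fS(\cH)\int_2^x\frac{dt}{\log^{|\cH|}t},\qquad
\fS(\cH)\coloneqq\prod_p\Big(1-\frac{|\cH\bmod p|}p\Big)\Big(1-\frac1p\Big)^{-|\cH|}.
\]
Predictions about long gaps need the law far out in its tails, with $\la$ growing. The following conjecture is recorded in \cite{large}.

\begin{conj}[Poisson Tail Conjecture]\label{conj}
For $0\le\la\le(\log x)^{1-\eps}$, the number of $p_n\le x$ with $p_{n+1}-p_n\ge\la\log x$ is $\asymp e^{-\la}x/\log x$.
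\end{conj}

Jha \cite{jha} recently studied this conjecture with the random sieve of Banks, Ford, and Tao \cite{bft}. Assuming uniform Hardy--Littlewood conjectures, he proved it for $\log\la\le(1/\sqrt7)\sqrt{\log_2x\log_3x}$ and showed that it fails beyond $\log\la=(\sqrt2+o(1))\sqrt{\log_2x\log_3x}$. Here $\log_j$ is the $j$-fold iterated logarithm. When $\la$ is a power of $\log x$, his upper and lower bounds for the tail have different exponents. Two questions remain. Can the Poisson law be shown to fail on this scale without any hypothesis? And what takes its place?

For $\cA\subset\N$ and a positive integer $y$, put $v(n)\coloneqq|\cA\cap(n,n+y]|$ and
\[
N_\cA(x;y,k)\coloneqq|\{n\le x:v(n)=k\}|,\qquad
M_\cA(x;y)\coloneqq|\{n\le x:n\in\cA,\ v(n)=0\}|.
\]
We always write $\la\coloneqq y/\log x$, and $\cP$ denotes the set of primes. The exponent in the Poisson law is
\[
I_\la(k)\coloneqq\la-k+k\log(k/\la),
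\]
in the sense that
\begin{equation}\label{stirling}
\frac{e^{-I_\la(k)}}{\sqrt{k+1}}\ll P_\la(k)\le e^{-I_\la(k)}.
\end{equation}
Our first result shows that the primes violate this exponent.

\begin{thm}[Unconditional failure of the Poisson law]\label{thm:fail}
Fix $0<\eps\le1$, let $x$ be sufficiently large, and suppose that
\[
\exp\big((2+\eps)\sqrt{\log_2x\log_3x}\big)\le\la\le\log x.
\]
Then there is an integer $0\le k\le\la$ with $I_\la(k)\ge\exp(\sqrt{\log_2x\log_3x})$ and
\[
N_\cP(x;y,k)\ge x\exp\big(-I_\la(k)^{1-\eps/5}\big).
\]
\end{thm}

The matching result uses the hypothesis called $\mathbf{HL}[\log^{1+c}x,\log^cx]$ in \cite{jha}. It is expected to hold for the primes for every $c<1$.

\begin{defn}
Let $0<c<1$. A set $\cA\subset\N$ satisfies $\mathbf{HL}(c)$ if, for all large $x$ and all sets of integers $\cH\subset[0,\log^{1+c}x]$ with $|\cH|\le\log^cx$,
\begin{equation}\label{HL}
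\bigg||\{n\le x:n+\cH\subset\cA\}|-\fS(\cH)\int_2^x\frac{dt}{\log^{|\cH|}t}\bigg|
\le x\exp(-\log^cx\log_2x).
\end{equation}
\end{defn}

\begin{thm}[The constant $2$ is sharp]\label{thm:sharp}
Assume that $\cA$ satisfies $\mathbf{HL}(c)$ for some $c$, and fix $\eps>0$ and $A\ge1$. Uniformly for $1\le\la\le\exp\big((2-\eps)\sqrt{\log_2x\log_3x}\big)$ and $0\le k\le A\la$, we have
\[
N_\cA(x;y,k)=xP_\la(k)\exp\big(o(1+I_\la(k))\big).
\]
\end{thm}

We turn to the second question. Remove from $[1,y]$ one residue class modulo each prime $p\le z$. Let $S^-(y,z)$ and $S^+(y,z)$ be the least and the greatest possible number of remaining integers, and set
\[
\sigma^\pm(y,z)\coloneqq\frac{S^\pm(y,z)}{y\prod_{p\le z}(1-1/p)}.
\]
Then $\sigma^-\le1\le\sigma^+$. When $y$ is a fixed power of $z$, both quantities stay away from $1$; this is the irregularity behind Maier's theorem \cite{maier}.

\begin{thm}[The tail of the gaps]\label{thm:tail}
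Assume that $\cA$ satisfies $\mathbf{HL}(c)$, and fix $0<\eps<c$. Uniformly for $(\log_2x)^2\le\la\le(\log x)^{c-\eps}$, we have
\[
M_\cA(x;y)=\frac{x}{\log x}\exp\Big(-\big(\sigma^-(y,\la)+o(1)\big)\la\Big).
\]
\end{thm}

\begin{rem}
Let $f^-(u)$ and $f^+(u)$ be the lower and upper limits of $\sigma^-(z^u,z)$ as $z\to\infty$, and let $f$ be the lower function of the linear sieve. Take $\la\sim\log^\beta x$ with $0<\beta<c$, and put $u=1+1/\beta$. In \cite{jha}, the coefficient of $\la$ in the exponent is placed between $f(u)$ and $f^+(u+)$. Theorem \ref{thm:tail} shows that its lower and upper limits are exactly $f^-(u)$ and $f^+(u)$. Under $\mathbf{HL}(c)$, therefore, finding the exponent in the tail of the prime gaps is equivalent to solving the interval sieve problem.
\end{rem}

Theorem \ref{thm:tail} comes from the case $k=0$ of a general law.

\begin{thm}[Large deviation principle]\label{thm:ldp}
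Under the assumptions of Theorem \ref{thm:tail}, fix $A\ge1$ and let $0\le k\le A\la$. Let $\sigma$ be the point of $[\sigma^-(y,\la),\sigma^+(y,\la)]$ nearest to $k/\la$. Then, uniformly,
\[
N_\cA(x;y,k)=x\exp\big(-I_{\sigma\la}(k)+o(\la)\big).
\]
\end{thm}

Thus the lower tail is that of a Poisson variable with mean $\sigma^-\la$, and the upper tail is that of one with mean $\sigma^+\la$. Between these means the rate function is zero. For the primes, deviations reaching either end of this flat part can be counted from below without any hypothesis.

\begin{thm}[The flat part]\label{thm:flat}
Fix $0<\eps<1$. Uniformly for $(\log_2x)^2\le\la\le(\log x)^{1-\eps}$, each of the inequalities
\[
\pi(n+y)-\pi(n)\le(\sigma^-(y,\la)+\eps)\la,\qquad
\pi(n+y)-\pi(n)\ge(\sigma^+(y,\la)-\eps)\la
\]
holds for $xe^{-o(\la)}$ integers $n\le x$.
\end{thm}

Gallagher's proof rests on the fact that $\fS(\cH)$ has mean value $1$ over sets of a fixed size. Kuperberg \cite{kuperberg} extended this to slowly growing sets and gave upper bounds for larger ones. Our last result, also unconditional, gives the exponential growth rate of the mean.

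\begin{thm}[Singular series of large sets]\label{thm:sing}
Fix $0<\eps<1$. As $k\to\infty$, uniformly for $k\le y^{1-\eps}$,
\[
\binom yk^{-1}\sum_{\substack{\cH\subset[1,y]\\|\cH|=k}}\fS(\cH)=\big(\sigma^+(y,k)+o(1)\big)^k.
\]
\end{thm}

\subsection{Discussion of the Main Results}

\emph{What is not proved:} We do not disprove Conjecture \ref{conj} unconditionally, since Theorem \ref{thm:fail} does not let us prescribe $k=0$. Nor do we evaluate $\sigma^\pm(z^u,z)$. Section \ref{sec:end} returns to both points.

\medskip
\emph{The threshold:} Prescribing the residue of $n$ modulo every prime $p\le w$ has probability $e^{-O(w)}$. It can change the density of primes in $(n,n+y]$ by a proportion $\delta\approx u^{-u}$, where $u=\log y/\log w$. The Poisson law gives the same change a probability of about $\exp(-\delta^2\la/2)$. The least $\la$ for which some $w$ satisfies $w\le\delta^2\la$ is the threshold in Theorem \ref{thm:fail}. For Theorem \ref{thm:sharp} we must show that nothing does better. That theorem is consistent with Jha's breakdown at the constant $\sqrt2$, where the excess factor is unbounded but only of size $e^{o(\la)}$.

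\medskip
\emph{Comparison with prior work:} The martingale attached to the random sieve, the use of Bonferroni's inequalities with \eqref{HL}, and the conditioning on an extremal choice of residues all come from \cite{bft} and are used in \cite{jha}. Theorems \ref{thm:tail} and \ref{thm:ldp} refine those arguments. Granville and Lumley \cite{lumley} used the functions $\sigma^\pm$ in their heuristics for extreme prime counts. Theorems \ref{thm:fail} and \ref{thm:flat} use Maier's matrix method \cite{maier}, where we count the irregular rows. The oscillation in Lemma \ref{osc} is essentially due to Hildebrand and Maier \cite{hm}, and our proof follows Granville and Soundararajan \cite{gs}. The new ingredient is Theorem \ref{subg}, which rests on a recursion for very high moments of the sifted count. Moments of fixed order were treated by Montgomery and Vaughan \cite{mv}. For bounded $\la$, lower order corrections to the Poisson law are studied by Freiberg \cite{freiberg}.

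\subsection{Plan of the paper}
Section \ref{sec:prelim} states the results that we quote. Section \ref{sec:sieve} analyzes the random sieve and connects it with \eqref{HL}. Theorems \ref{thm:fail} and \ref{thm:sharp} are proved in Section \ref{sec:small}, and the other four theorems in Section \ref{sec:large}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
For each prime $p$ we choose a class $a_p\bmod p$, uniformly and independently. For a finite set of primes $\cQ$ and a set $J$ of real numbers, $S_\cQ(J)$ is the number of integers in $J$ that avoid $a_p\bmod p$ for all $p\in\cQ$. We put
\[
\Theta_\cQ\coloneqq\prod_{p\in\cQ}\Big(1-\frac1p\Big),\qquad
W_\cQ\coloneqq\frac{S_\cQ((0,y])}{y\,\Theta_\cQ}.
\]
When $\cQ$ is the set of primes up to $z$, we write $S_z,\Theta_z,W_z$, and $\cF_z$ denotes the $\sigma$-algebra generated by $(a_p)_{p\le z}$. Then $(W_z)$ is a martingale with mean $1$, and $\sigma^\pm(y,z)$ are the extreme values of $W_z$. Every choice of $(a_p)_{p\le z}$ has probability at least $4^{-z}$. Throughout, $y$ is large and
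\[
Z\coloneqq y^{4/3},\qquad W\coloneqq W_Z,\qquad\cL\coloneqq\sqrt{\log y\log_2y}.
\]
We write $\|X\|_r=(\E|X|^r)^{1/r}$. Implied constants and $o(1)$ terms may depend on parameters declared to be fixed. We shall use the elementary bounds
\begin{equation}\label{Ibounds}
I_\la(k)\ge\frac{(k-\la)^2}{2\max(k,\la)},\qquad\text{and}\qquad
P_\la(k)\ge e^{-\la}A^{-A\la}\quad(0\le k\le A\la,\ A\ge1).
\end{equation}

\subsection{Results from Sieve and Probability Theory}

\begin{lem}[Sieve bounds; see \cite{hr}]\label{sieve}
The following hold for every choice of the classes $a_p$.

\emph{(i)} If $J$ is an interval of length $\ell\ge2$, then $S_\cQ(J)\ll\ell\prod_{p\in\cQ,\,p\le\ell}(1-1/p)$. In particular, $W_\cQ\le C_0$ whenever $\cQ\subset[2,Z]$, where $C_0\ge1$ is an absolute constant.

\emph{(ii)} For fixed $u>2$ and large $z\le y^{1/u}$, we have $\sigma^-(y,z)\gg_u1$.
\end{lem}

\begin{lem}[Probabilistic inequalities]\label{prob}
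\emph{(i) (Azuma--Hoeffding.)} If a martingale $X_0,\dots,X_n$ has increments bounded by $c_1,\dots,c_n$, and $V=\sum c_i^2$, then for real $\theta$ and $t>0$,
\[
\E e^{\theta(X_n-X_0)}\le e^{\theta^2V/2},\qquad\P(|X_n-X_0|\ge t)\le2e^{-t^2/(2V)}.
\]

\emph{(ii) (See Rio \cite{rio}.)} If $r\ge2$ and $\E(Y\mid X)=0$, then $\|X+Y\|_r^2\le\|X\|_r^2+(r-1)\|Y\|_r^2$.

\emph{(iii) (\cite[Proposition 2.5.2]{vershynin}.)} If $\E X=0$ and $\|X\|_r\le\kappa\sqrt r$ for all $r\ge2$, then $\E e^{\theta X}\le e^{C\kappa^2\theta^2}$ for all real $\theta$, with $C$ absolute.
\end{lem}

\begin{lem}[Gallagher, {\cite[Theorem 7]{gallagher70}}]\label{gal}
There are absolute constants $0<c_1,c_2\le1/2$ with the following property. If $\exp(\sqrt{\log x})\le Q\le x^{c_1}$, then there is a prime $p_0\gg\log_2Q$ such that
\[
\sum_{\substack{x/2<p\le x\\p\equiv a\bmod q}}\log p=\frac{x}{2\varphi(q)}\Big(1+O\big(e^{-c_2\log x/\log Q}\big)\Big)
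\]
whenever $q\le Q$, $p_0\nmid q$ and $(a,q)=1$.
\end{lem}

Here $p_0$ is the largest prime factor of the exceptional conductor, or any prime exceeding $Q$ if there is no exceptional character.

\begin{lem}[Maier's matrix]\label{matrix}
Let $Q$ and $p_0$ be as in Lemma \ref{gal}, and let $y\le\log^2x$. Let $q\le Q$ be the product of a set of primes $\cQ\subset[2,y]\setminus\{p_0\}$. Fix classes $a_p$ for $p\in\cQ$, and let $b\equiv-a_p\pmod p$ for each of them. The average of $\pi(n+y)-\pi(n)$ over $x/2<n\le x$ with $n\equiv b\pmod q$ is
\[
\la\Big(W_\cQ+O\big(e^{-c_2\log x/\log Q}+1/\log x\big)\Big).
\]
\end{lem}

\begin{proof}
There are $x/(2q)+O(1)$ such $n$. Fix $1\le h\le y$. If $(b+h,q)>1$, then no $n+h$ is prime. For each of the other $yW_\cQ\,\varphi(q)/q$ values of $h$, Lemma \ref{gal} shows that the number of primes $n+h$ is
\[
\frac{x}{2\varphi(q)\log x}\Big(1+O\big(e^{-c_2\log x/\log Q}+1/\log x\big)\Big)+O(y).
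\]
Sum over $h$, and use $W_\cQ\le C_0$ and $q\le\sqrt x$.
\end{proof}

\section{Random Sieving}\label{sec:sieve}

\subsection{Sieving for Small Primes (Using a Moment Recursion)}

We begin with a deficient choice of residues. It must survive the loss of the prime $p_0$, so we include a proof.

\begin{lem}\label{osc}
Let $w\coloneqq e^{\cL}$, and let $\cQ$ consist of the primes up to $w$, with at most one exception. For some choice of the classes $a_p$ we have
\[
W_\cQ\le1-\exp\big(-(1/2+o(1))\cL\big),
\]
uniformly in the omitted prime.
\end{lem}

\begin{proof}
Fix $0<\eps<1/10$. Put $U\coloneqq(1+3\eps)\log y/\log w$, and define $\xi>1$ by $e^\xi/\xi=U$. Then $\xi\sim\frac12\log_2y$ and $\log w=e^{o(U)}$. For complex $\tau$ with $|\tau-\xi|\le4$, the prime number theorem gives
\begin{equation}\label{primesum}
\sum_{p\in\cQ}p^{-1+\tau/\log w}
=\int_{1/2}^1e^{\tau t}\,\frac{dt}t+O(e^{\xi/2}\log_2w)+o(U)=\big(e^{\tau-\xi}+o(1)\big)U,
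\end{equation}
where the $O$-term accounts for $p\le\sqrt w$. Let $q\coloneqq\prod_{p\in\cQ}p$ and
\[
E(t)\coloneqq|\{1\le n\le t:(n,q)=1\}|-t\,\Theta_\cQ=-\sum_{d\mid q}\mu(d)\{t/d\}.
\]
For $0<\alpha\le1$ and $0<\operatorname{Re}s<1$ we have
\begin{equation}\label{Efacts}
|E(t)|\le t^\alpha\prod_{p\in\cQ}(1+p^{-\alpha}),\qquad
\int_0^\infty\frac{E(t)}{t^{s+1}}\,dt=\frac{\zeta(s)}s\prod_{p\in\cQ}(1-p^{-s}).
\end{equation}
Put $\beta\coloneqq1-\xi/\log w$. We use the integral formula at $s=\beta-i\pi/\log w$, where $\sum_{p\in\cQ}p^{-s}\sim-U$ by \eqref{primesum} and $|\zeta(s)/s|\ge1$, and then at $s=\beta$. This gives
\begin{equation}\label{twoint}
\int_0^\infty\frac{|E(t)|}{t^{\beta+1}}\,dt\ge e^{(1-o(1))U},\qquad
\bigg|\int_0^\infty\frac{E(t)}{t^{\beta+1}}\,dt\bigg|\ll\log w.
\end{equation}

Let $t_\pm\coloneqq w^{(1\pm\eps)U}$. For $t\ge t_+$ apply the inequality in \eqref{Efacts} with $\alpha=\beta-\eps/\log w$, and for $t\le t_-$ apply it with $\alpha=\beta+\eps/\log w$. By \eqref{primesum}, each of these ranges contributes at most
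\[
\frac{\log w}\eps\exp\Big(\big(e^{\pm\eps}\mp\eps-\eps^2+o(1)\big)U\Big)\le e^{(1-\eps^2/3)U}
\]
to the first integral in \eqref{twoint}.

Put $\delta\coloneqq t_+^{\beta-1}=e^{-(1+\eps)U\xi}$, and suppose that $E(t)\ge-\delta t$ throughout $[t_-,t_+]$. Then $|E(t)|\le E(t)+2\delta t$ there. The second bound in \eqref{twoint} now yields
\[
\int_0^\infty\frac{|E(t)|}{t^{\beta+1}}\,dt\le4e^{(1-\eps^2/3)U}+O(\log w)+\frac{2\delta t_+^{1-\beta}}{1-\beta}\ll e^{(1-\eps^2/3)U},
\]
which contradicts the first. Hence $E(t)<-\delta t$ for some $t\ge t_-\ge y^{1+\eps}$.

The interval $[1,t]$ contains at least $(1-y^{-\eps})t/y$ disjoint blocks of $y$ consecutive integers. Since $\delta=y^{-o(1)}$, one of them, say $(b,b+y]$, has at most $(1-\delta/2)y\Theta_\cQ$ elements coprime to $q$. Take $a_p\equiv-b\pmod p$. As $U\xi\sim(1+3\eps)\cL/2$ and $\eps$ is arbitrary, the lemma follows.
\end{proof}

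Next we bound the fluctuations from above. The integers removed by $p$ lie in an arithmetic progression, and on it the smaller primes act as another copy of the same random sieve. The martingale increment at $p$ is therefore controlled by a fluctuation of the same kind at a shorter length.

\begin{lem}\label{moments}
For $2\le r\le z$ and $3/4\le\beta<1$, we have
\[
\|W_z-1\|_r\le\frac2{\Theta_z}\Big(\frac zy\Big)^{1-\beta}
\exp\Big(4\sum_{p\le r}p^{-\beta}+8r\sum_{p>r}p^{-2\beta}\Big).
\]
\end{lem}

\begin{proof}
For a real interval $J$ of length $\ell$, and for $1\le t\le z$, put
\[
F_t(J)\coloneqq\frac{S_t(J)}{\Theta_t}-\ell,\qquad
B_t\coloneqq\sup_{J:\ \ell\ge1}\ell^{-\beta}\|F_t(J)\|_r.
\]
Let $T\coloneqq2z^{1-\beta}/\Theta_z$, so that $B_1\le1\le T$. Consider a prime $p\le z$.

If $1\le\ell<p$, then trivially $|F_p(J)|\le2\ell/\Theta_z\le T\ell^\beta$.

If $\ell\ge p$, set
\[
G\coloneqq\frac{S_{p-1}(J\cap(a_p+p\Z))}{\Theta_{p-1}}-\frac\ell p.
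\]
A direct calculation gives
\[
D\coloneqq F_p(J)-F_{p-1}(J)=\frac{F_{p-1}(J)-pG}{p-1},\qquad\E(D\mid\cF_{p-1})=0.
\]
Condition on $a_p=a$. For primes $p'<p$, the classes $(a_{p'}-a)p^{-1}\bmod p'$ are uniform and independent. So $G$ has the law of $F_{p-1}((J-a)/p)$, and this interval has length $\ell/p\ge1$. It follows that
\[
\|D\|_r\le\frac{1+p^{1-\beta}}{p-1}B_{p-1}\ell^\beta\le4p^{-\beta}B_{p-1}\ell^\beta.
\]
We use the triangle inequality when $p\le r$, and Lemma \ref{prob}(ii) when $p>r$. Thus $B_p\le\max(T,m_pB_{p-1})$, where $m_p=1+4p^{-\beta}$ for $p\le r$ and $m_p=(1+16rp^{-2\beta})^{1/2}$ for $p>r$. By induction, $B_z\le T\prod_{p\le z}m_p$. Finally, $W_z-1=F_z((0,y])/y$.
\end{proof}

\subsection{Sieving for Medium-Sized Primes (Using Azuma's Inequality)}

The next lemma is a form of the estimates in \cite{bft,jha}.

\begin{lem}\label{incr}
Fix $0<\eps<1$. Let $\cQ\subset[2,Z]$ be a set of primes, and let $p\le Z$ be a prime outside $\cQ$. For every choice of classes,
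\begin{equation}\label{step}
|W_{\cQ\cup\{p\}}-W_\cQ|\ll
\begin{cases}1/p&\text{if }p\le y^{1-\eps},\\ (\log y)/\min(p,y)&\text{in all cases}.\end{cases}
\end{equation}
Consequently, conditional on $\cF_z$, Lemma \ref{prob}(i) applies

\emph{(a)} to $W-W_z$ with $V\ll1/(z\log z)+y^{-1/2}\log y$, if $2\le z\le\sqrt y$;

\emph{(b)} to $W_y-W_z$ with $V\ll1/(z\log z)$, if $2\le z\le y^{1-\eps}$.

\noindent Moreover,
\begin{equation}\label{cont}
\sigma^\pm(y,z/\log z)=\sigma^\pm(y,z)+o(1)\qquad(z\to\infty,\ z\le y^{1-\eps}).
\end{equation}
\end{lem}

\begin{proof}
Let $S'\coloneqq S_\cQ((0,y]\cap(a_p+p\Z))$. Then
\[
W_{\cQ\cup\{p\}}-W_\cQ=\frac1{p-1}\Big(W_\cQ-\frac{pS'}{y\Theta_\cQ}\Big).
\]
If $p\le y^{1-\eps}$, then $S'\ll y\Theta_\cQ/p$ by Lemma \ref{sieve}(i) and Mertens' theorem. In all cases, $S'\le y/p+1$ and $1/\Theta_\cQ\ll\log y$. This proves \eqref{step}. For (a) and (b), sum the squares of these bounds, using the first one up to $\sqrt y$ and $y^{1-\eps/2}$ respectively. For \eqref{cont}, note that $\sum_{z/\log z<p\le z}1/p=o(1)$.
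\end{proof}

\begin{thm}[The sub-Gaussian constant of the sieve]\label{subg}
Let $\kappa=\kappa(y)\ge0$ be the least number such that $\E e^{\theta(W-1)}\le e^{\kappa^2\theta^2}$ for all real $\theta$. Then
\[
\kappa^2=\exp\Big(-(2+o(1))\sqrt{\log y\log_2y}\Big).
\]
\end{thm}

\begin{proof}
Put $z\coloneqq e^{3\cL}$. First let $r=e^s$ with $\cL/2\le s\le2\cL$. Set $u\coloneqq(\log y)/s$ and $\beta\coloneqq1-(\log u)/s$. Then $r^{1-\beta}=u$, $\log u\sim\frac12\log_2y$ and $u\le s$. Splitting the first sum below at $\sqrt r$, we find that
\[
\sum_{p\le r}p^{-\beta}\ll\sqrt u\log_2y+u\ll u,\qquad
r\sum_{p>r}p^{-2\beta}\ll\frac{u^2}s\le u,\qquad
\frac{z^{1-\beta}}{\Theta_z}\ll u^6\cL.
\]
Since $s/2+\cL^2/(2s)\ge\cL$, Lemma \ref{moments} gives
\[
\|W_z-1\|_r\le e^{-u\log u+O(u)}=\exp\Big(-(1+o(1))\frac{\cL^2}{2s}\Big)\le\sqrt r\,e^{-(1+o(1))\cL}.
\]
The final bound extends to every $r\ge2$. For $r<e^{\cL/2}$, bound the norm by its value at $s=\cL/2$, which is at most $e^{-(1+o(1))\cL}$. For $r>e^{2\cL}$, use $W_z\le C_0$. Lemma \ref{prob}(iii) therefore gives
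\[
\E e^{\theta(W_z-1)}\le\exp\big(\theta^2e^{-(2+o(1))\cL}\big).
\]
By Lemma \ref{incr}(a), $\E(e^{\theta(W-W_z)}\mid\cF_z)\le\exp(O(\theta^2e^{-3\cL}))$. This proves the upper bound for $\kappa$.

For the lower bound, let $w=e^\cL$. Lemma \ref{osc} shows that $W_w\le1-\delta$ with probability at least $4^{-w}$, where $\delta=e^{-(1/2+o(1))\cL}$. Take $\theta=-3w/\delta$. By Jensen's inequality,
\[
\E e^{\theta(W-1)}\ge\E e^{\theta(W_w-1)}\ge4^{-w}e^{3w}\ge e^w.
\]
Hence $\kappa^2\ge\delta^2/(9w)=e^{-(2+o(1))\cL}$.
\end{proof}

\subsection{Sieving for Large Primes (Using Finite Differences)}

The primes above $y$ see only the size of a set $\cH\subset[1,y]$. For $z\ge y$ and $0\le\ell\le y$, the definition of $\fS$ gives
\begin{equation}\label{singsum}
\sum_{\substack{\cH\subset[1,y]\\|\cH|=\ell}}\fS(\cH)=\frac{R_z(\ell)}{\Theta_z^\ell}\,\E\binom{S_z((0,y])}\ell,
\qquad R_z(s)\coloneqq\prod_{p>z}\Big(1-\frac sp\Big)\Big(1-\frac1p\Big)^{-s}.
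\end{equation}
We have $0\le R_z(\ell)\le1$. The function $R_z$ is entire, and
\begin{equation}\label{Rbound}
R_z(s)=\exp\big(O((1+|s|^2)/z)\big)\qquad(|s|\le z/2).
\end{equation}
We use this to show that $v(n)$ behaves like a Poisson variable with the random mean $\la W$.

\begin{prop}\label{transfer}
Assume that $\cA$ satisfies $\mathbf{HL}(c)$. Fix $0<\eps<c$, $A\ge1$ and $\omega>0$. Let $1\le\la\le(\log x)^{c-\eps}$ and $0\le k\le A\la$, and put
\[
K\coloneqq\lfloor\la(\log x)^{\eps/2}\rfloor,\qquad\eta\coloneqq K/\log x.
\]
Then
\begin{align*}
x^{-1}N_\cA(x;y,k)&\le e^{O(\la\eta)+o(1)}\,\E\big[P_{\la W}(k)\big]+O(e^{-K}),\\
x^{-1}N_\cA(x;y,k)&\ge e^{-O(\la\eta)-o(1)}\,\E\big[P_{\la W}(k)\mathbf 1_{W\ge\omega}\big]-O(e^{-K}).
\end{align*}
\end{prop}

\begin{proof}
Write $S=S_Z((0,y])$, $R=R_Z$ and $\theta=\theta_t\coloneqq1/(\Theta_Z\log t)$. Then $S\theta=yW/\log t$, so
\[
m_\ell(t)\coloneqq R(\ell)\,\theta^\ell\,\E\binom S\ell\le\frac1{\ell!}\Big(\frac{C_0y}{\log t}\Big)^\ell.
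\]
By \eqref{HL} and \eqref{singsum}, for $\ell\le K+1$,
\[
\sum_{n\le x}\binom{v(n)}\ell=\int_2^xm_\ell(t)\,dt+O\big(y^\ell x\exp(-\log^cx\log_2x)\big).
\]
We insert this into Bonferroni's inequality
\[
\bigg|\mathbf 1_{v=k}-\sum_{\ell=k}^K(-1)^{\ell-k}\binom\ell k\binom v\ell\bigg|\le\binom{K+1}k\binom v{K+1}.
\]
Since $K\log y=o(\log^cx)$, the errors from \eqref{HL} and the range $t\le\sqrt x$ contribute $O(xe^{-K})$. For $t\ge\sqrt x$ we have $\sum_{\ell>K}2^\ell m_\ell(t)\ll e^{-K}$, because $K/\la\to\infty$. So the sum over $\ell$ may be completed, giving
\begin{equation}\label{completed}
N_\cA(x;y,k)=\int_{\sqrt x}^x\E\bigg[\binom Sk\theta^k\sum_{j=0}^m\binom mj(-\theta)^jR(k+j)\bigg]dt+O(xe^{-K}).
\end{equation}
Here $m=S-k$, and the bracket is zero when $S<k$. In this range, $\theta\ll(\log y)/\log x\ll\eta=o(1)$.

Let $\Delta$ be the forward difference operator. The sum over $j$ is $(1-\theta-\theta\Delta)^mR(k)$, which equals
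\begin{equation}\label{diffs}
(1-\theta)^m\sum_{i=0}^m\binom mi\Big(\frac{-\theta}{1-\theta}\Big)^i\Delta^iR(k).
\end{equation}
Now $\Delta^iR(k)=R^{(i)}(s)$ for some $s\in[k,k+i]$. Also $\la\le\sqrt y$, so that $k\le\sqrt Z$, while $i\le y=o(Z)$. Cauchy's estimate on a circle of radius $\sqrt Z$, together with \eqref{Rbound}, gives
\[
|\Delta^iR(k)|\le i!\,Z^{-i/2}\exp\big(O(1+i^2/Z)\big)\ll i!\,(2/\sqrt Z)^i.
\]
As $m\theta\ll\la$, the terms with $i\ge1$ in the sum in \eqref{diffs} total $O(\la/\sqrt Z)=o(1)$. The term $i=0$ is $R(k)=1+o(1)$. Thus the bracket in \eqref{completed} is $1+o(1)$ times the binomial probability
\[
\binom Sk\theta^k(1-\theta)^{S-k}=\frac{(S\theta)^k}{k!}(1-\theta)^{S-k}\prod_{1\le i<k}\Big(1-\frac iS\Big).
\]

In particular, the range $t\le xe^{-K}$ contributes $O(xe^{-K})$. For larger $t$ we have $S\theta=\la W(1+O(\eta))$, and so the factors before the product equal $P_{\la W}(k)e^{O(\la\eta)}$. The product is at most $1$. If $W\ge\omega$, then $S\gg y/\log y$, and the product is $\exp(-O(k^2/S))=e^{-O(\la\eta)}$. Both bounds follow.
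\end{proof}

\section{Endgame: Part-1 (Small $\la$)}\label{sec:small}

\subsection{Proof of Theorem \ref{thm:fail}}
We have $\log x\le y\le\log^2x$, and we claim that
\begin{equation}\label{labig}
\la\ge e^{(2+\eps/2)\cL}.
\end{equation}
If $\log\la\le(\log_2x)^{3/4}$, then $\cL\sim\sqrt{\log_2x\log_3x}$, and \eqref{labig} follows from the hypothesis. Otherwise $\cL=o(\log\la)$.

Let $Q\coloneqq\exp(\sqrt{\log x})$, and let $p_0$ be given by Lemma \ref{gal}. Let $\cQ$ be the set of primes $p\ne p_0$ up to $w\coloneqq e^\cL$. Since $w=(\log x)^{o(1)}$, their product $q$ satisfies $q\le4^w\le Q$. By Lemma \ref{osc} we can choose classes with $W_\cQ\le1-\delta$, where
\[
\delta=e^{-(1/2+o(1))\cL}=(\log x)^{-o(1)}.
\]
By Lemma \ref{matrix}, the average of $\pi(n+y)-\pi(n)$ over the corresponding progression modulo $q$ is at most $(1-0.9\delta)\la$. Markov's inequality shows that $\pi(n+y)-\pi(n)\le(1-\delta/2)\la$ for a proportion at least $0.4\delta$ of its members. Hence some integer $0\le k\le(1-\delta/2)\la$ satisfies
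\[
N_\cP(x;y,k)\gg\frac{\delta x}{q\la}.
\]
As $\log(\la/\delta)\ll\log_2x=o(w)$, this gives $N_\cP(x;y,k)\ge xe^{-2w}$.

On the other hand, \eqref{Ibounds} and \eqref{labig} show that
\[
I_\la(k)\ge\la\delta^2/8\ge w^{1+\eps/3}.
\]
Since $(1+\eps/3)(1-\eps/5)>1$, we have $2w\le I_\la(k)^{1-\eps/5}$ for large $x$. Finally, $w\ge\exp(\sqrt{\log_2x\log_3x})$.\qed

\subsection{Proof of Theorem \ref{thm:sharp}}
Apply Proposition \ref{transfer} with $\omega=1/2$ and with $c/2$ in place of its parameter $\eps$. Here $\la=(\log x)^{o(1)}$, so $\la\eta=o(1)$. Since $K/\la\to\infty$ and $I_\la(k)\ll\la$, the error $e^{-K}$ is negligible by \eqref{Ibounds}. It remains to average
\[
\frac{P_{\la W}(k)}{P_\la(k)}=W^ke^{-\la(W-1)}.
\]
Because $y\ge\log x$, Theorem \ref{subg} and the upper bound on $\la$ give $\la\kappa^2=o(1)$.

For the upper bound, use $W\le e^{W-1}$ and \eqref{Ibounds} to get
\[
\E\big[W^ke^{-\la(W-1)}\big]\le\E e^{(k-\la)(W-1)}\le e^{\kappa^2(k-\la)^2}\le\exp\big(2A\la\kappa^2I_\la(k)\big).
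\]

For the lower bound, put $\gamma\coloneqq(\la\kappa^2)^{1/4}=o(1)$. The variance of $W$ is at most $2\kappa^2$. So $|W-1|\le\gamma/\sqrt\la$ with probability at least $1-2\gamma^2$. On this event $W\ge1/2$, and
\[
k\log W-\la(W-1)=(k-\la)(W-1)+O\big(k(W-1)^2\big)\ge-O\big(\gamma(1+I_\la(k))\big),
\]
again by \eqref{Ibounds}.\qed

\section{Endgame: Part-2 (Large $\la$)}\label{sec:large}

In the first three proofs we abbreviate $\sigma^\pm(y,\la)$ to $\sigma^\pm$, and we put $z\coloneqq\la/\log\la$. Note that $\la\to\infty$ and $\la\le\sqrt y$.

\subsection{Proof of Theorem \ref{thm:ldp}}
Since $y\ge\la^{1+1/c}$ and $c<1$, Lemma \ref{sieve} gives a constant $\omega=\omega(c)>0$ with
\begin{equation}\label{omega}
2\omega\le\sigma^-\le1\le\sigma^+\le C_0.
\end{equation}
The function $s\mapsto P_{s\la}(k)$ increases up to $s=k/\la$ and then decreases. Its maximum on $[\sigma^-,\sigma^+]$ is therefore $P_{\sigma\la}(k)$, which is at least $P_\la(k)\ge e^{-O(\la)}$. For $s,s'\ge\omega$ we also have
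\begin{equation}\label{lip}
P_{s\la}(k)=P_{s'\la}(k)\exp\big(O(|s-s'|\la)\big).
\end{equation}
In Proposition \ref{transfer}, $\eta=o(1)$ and $K/\la\to\infty$. In view of \eqref{stirling}, it suffices to show that both expectations in that proposition equal $P_{\sigma\la}(k)e^{o(\la)}$.

\subsubsection{Upper bound}
Lemma \ref{incr}(a) applies to $W-W_\la$ with a value $V$ satisfying
\[
\la V\ll\frac1{\log\la}+\sqrt{\frac\la{\log x}}\,\log y=o(1).
\]
Put $\gamma\coloneqq(\la V)^{1/4}$. The event $|W-W_\la|\ge\gamma$ has probability at most $2\exp(-\la/(2\gamma^2))$, which is negligible. Outside it, $W$ is within $\gamma$ of $[\sigma^-,\sigma^+]$. Then $P_{\la W}(k)\le P_{\sigma\la}(k)e^{o(\la)}$ by \eqref{lip}.

\subsubsection{Lower bound}
By the Chinese remainder theorem, the values of $S_z((0,y])$ are the numbers of integers free of primes $p\le z$ in the intervals $(b,b+y]$, for $b\in\Z$. Replacing $b$ by $b+1$ changes this number by at most $1$. So every integer between $S^-(y,z)$ and $S^+(y,z)$ occurs. By \eqref{cont}, some choice of $(a_p)_{p\le z}$ then has $W_z=\sigma+o(1)$.

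This choice has probability at least $4^{-z}=e^{-o(\la)}$. Conditional on it, Lemma \ref{incr}(a) shows that $W=\sigma+o(1)$ with probability at least $1/2$. On that event $W\ge\omega$, and $P_{\la W}(k)=P_{\sigma\la}(k)e^{o(\la)}$ by \eqref{lip}.\qed

\subsection{Proof of Theorem \ref{thm:tail}}
Theorem \ref{thm:ldp} with $k=0$ gives
\[
M_\cA(x;y)\le N_\cA(x;y,0)=x\exp\big(-(\sigma^-+o(1))\la\big).
\]
For the converse we compare two lengths, as in \cite{jha}. Let $y'\coloneqq\lceil1/\omega\rceil y$, with $\omega$ as in \eqref{omega}. Theorem \ref{thm:ldp}, with $\eps/2$ in place of $\eps$, and the bound \eqref{omega} both apply to $y'$. They give
\[
N_\cA(x;y',0)\le xe^{-(2-o(1))\la}\le\tfrac12N_\cA(x;y,0).
\]

Suppose that $n\le x$ is counted by $N_\cA(x;y,0)$ but not by $N_\cA(x;y',0)$. The first element $a'$ of $\cA$ after $n$ then lies in $(n+y,n+y']$. Either $a'=\min\cA$, or the predecessor of $a'$ in $\cA$ is counted by $M_\cA(x;y)$. Each $a'$ arises from at most $y'$ values of $n$. Hence
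\[
\tfrac12N_\cA(x;y,0)\le y'\big(M_\cA(x;y)+1\big).
\]
Since $\la\ge(\log_2x)^2$, both $y'$ and $\log x$ are $e^{o(\la)}$, and the theorem follows.\qed

\subsection{Proof of Theorem \ref{thm:flat}}
Take $Q\coloneqq\exp((\log x)^{1-\eps/2})$ in Lemma \ref{gal}, so that $p_0\to\infty$. Let $\cQ$ be the set of primes $p\le z$ other than $p_0$. Their product $q$ is at most $4^z\le Q$.

Choose the classes so that $W_z=\sigma^\pm(y,z)$. By \eqref{step} and \eqref{cont}, we have $W_\cQ=\sigma^\pm+o(1)$. Lemma \ref{matrix} supplies a progression modulo $q$ on which $\pi(n+y)-\pi(n)$ has average $(\sigma^\pm+o(1))\la$. This quantity lies between $0$ and $y=\la\log x$. So the relevant inequality in the theorem holds for a proportion $\gg1/\log x$ of the progression. This gives $\gg x4^{-z}/\log x=xe^{-o(\la)}$ values of $n$.\qed

\subsection{Proof of Theorem \ref{thm:sing}}
Let $S=S_y((0,y])$. We use \eqref{singsum} with $z=y$. Since $k=o(y)$, we have $R_y(k)=e^{o(k)}$ and $\binom yk=e^{o(k)}y^k/k!$. The mean in question is therefore
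\begin{equation}\label{meanS}
e^{o(k)}\,\E\,\frac{S(S-1)\cdots(S-k+1)}{(y\Theta_y)^k}.
\end{equation}

This is at most $e^{o(k)}\E W_y^k$. By Lemma \ref{incr}(b), we have $W_y\le\sigma^+(y,k)+(\log k)^{-1/4}$ outside an event of probability at most $2\exp(-c'k\sqrt{\log k})$, for some $c'=c'(\eps)>0$. As $W_y\le C_0$, the upper bound follows.

For the lower bound, fix the classes for $p\le k/\log k$ so as to maximize $W_{k/\log k}$. This choice has probability $e^{-o(k)}$. Conditional on it, \eqref{cont} and Lemma \ref{incr}(b) show that $W_y=\sigma^+(y,k)+o(1)$ with probability at least $1/2$. In that case $S\gg y/\log y$, so $k=o(S)$. The quotient in \eqref{meanS} is then $(\sigma^+(y,k)+o(1))^k$.\qed

\section{Concluding remarks and further improvements}\label{sec:end}

The proof of Theorem \ref{thm:fail} uses only the mean number of primes on a progression, and a mean says nothing about empty intervals. An unconditional excess at $k=0$ in this range would produce prime gaps of length $(\log x)\exp(\sqrt{\log_2x\log_3x})$, far longer than any now known. This is why the failure of Conjecture \ref{conj} itself remains conditional.

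The remaining unknowns in Theorems \ref{thm:tail} and \ref{thm:ldp} are the functions $\sigma^\pm(z^u,z)$. They lie between the two linear sieve functions, and it is not known whether they converge as $z\to\infty$. If Theorem \ref{thm:tail} persisted up to $\la\asymp\log x$, the largest gap below $x$ would be about $\log^2x/\sigma^-(\log^2x,\log x)$. This agrees with the predictions of \cite{bft,lumley}.

\begin{thebibliography}{99}

\bibitem{bft} W.~Banks, K.~Ford, and T.~Tao, \emph{Large prime gaps and probabilistic models}, Invent. Math. \textbf{233} (2023), 1471--1518.

\bibitem{cramer} H.~Cram\'er, \emph{On the order of magnitude of the difference between consecutive prime numbers}, Acta Arith. \textbf{2} (1936), 23--46.

\bibitem{freiberg} T.~Freiberg, \emph{Biases in the distribution of primes in short intervals}, arXiv:2609.33692.

\bibitem{large} S.~Funkhouser, D.~A. Goldston, and A.~H. Ledoan, \emph{Distribution of large gaps between primes}, Irregularities in the Distribution of Prime Numbers, Springer, 2018, 45--67.

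\bibitem{gallagher70} P.~X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. \textbf{11} (1970), 329--339.

\bibitem{gallagher} P.~X. Gallagher, \emph{On the distribution of primes in short intervals}, Mathematika \textbf{23} (1976), 4--9.

\bibitem{lumley} A.~Granville and A.~Lumley, \emph{Primes in short intervals: heuristics and calculations}, Exp. Math. \textbf{32} (2023), 378--404.

\bibitem{gs} A.~Granville and K.~Soundararajan, \emph{An uncertainty principle for arithmetic sequences}, Ann. of Math. (2) \textbf{165} (2007), 593--635.

\bibitem{hr} H.~Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, 1974.

\bibitem{hm} A.~Hildebrand and H.~Maier, \emph{Irregularities in the distribution of primes in short intervals}, J. Reine Angew. Math. \textbf{397} (1989), 162--193.

\bibitem{jha} A.~Jha, \emph{The Poisson Tail Conjecture for primes in short intervals}, arXiv:2605.23014.

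\bibitem{kuperberg} V.~Kuperberg, \emph{Sums of singular series with large sets and the tail of the distribution of primes}, Q. J. Math. \textbf{74} (2023), 1457--1479.

\bibitem{maier} H.~Maier, \emph{Primes in short intervals}, Michigan Math. J. \textbf{32} (1985), 221--225.

\bibitem{mv} H.~L. Montgomery and R.~C. Vaughan, \emph{On the distribution of reduced residues}, Ann. of Math. (2) \textbf{123} (1986), 311--333.

\bibitem{rio} E.~Rio, \emph{Moment inequalities for sums of dependent random variables under projective conditions}, J. Theoret. Probab. \textbf{22} (2009), 146--163.

\bibitem{vershynin} R.~Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
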